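# Universal binding law of the two-dimensional artificial bosonic atom

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $N$ repulsive bosons attracted to a short-range well in the plane, using the full many-body Hamiltonian. The repulsion may have any strength and may include a hard core. We prove that only two behaviors are possible. Either the well binds a bounded number of particles, or it binds every sufficiently large number and the energy needed to remove the last one is $\exp[-(4+o(1))\sqrt N]$. The constant 4 depends on neither the well nor the interaction. In the second case, which includes all sufficiently weak attractive wells, the atom has a locally Bose-condensed halo of density $\ln r/(4\pi r^2)$. We also show that the charging energy relevant to a single-atom pipette is at most of order $N^{-1/2}$ times the removal energy.

## I. Introduction

A tightly focused laser beam can hold a cloud of cold atoms much larger than the focus itself. Kolomeisky, Straley and Kalas [1] called this object an artificial bosonic atom and proposed to use it for moving particles one at a time. Its basic characteristics are the ground-state energy $E_N$ and the separation energy

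$$S_N=E_{N-1}-E_N .$$

In two dimensions, Ref. [1] concluded from a Hartree trial function that a shallow well binds any number of bosons. The size of the trial state grows as $\exp\sqrt{3N/2Z}$, where $Z$ compares the attraction with the repulsion. The trial energy, however, returns to zero at large $N$. The true $E_N$ cannot increase, because an extra particle can be left at infinity, so that calculation does not determine $S_N$. The three- and one-dimensional problems were pursued in Refs. [2] and [3].

The closest earlier work is that of Chen, Prokof'ev and Svistunov [4], who named unlimited binding "trapping collapse". They supported it by few-body simulations and by the following argument. In units $\hbar^2/2m=1$, the effective coupling of a planar gas at distance scale $r$ is $4\pi/\ln r$ [5]. The Gross–Pitaevskii equation with this coupling and zero chemical potential gives

$$\rho(r)\simeq\frac{\ln r}{4\pi r^2}. \tag{1}$$

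Their profile suggests a binding law. It places $\frac14\ln^2R$ particles within radius $R$, so an $N$-particle atom should end at $\ln R\simeq2\sqrt N$, and $S_N\sim R^{-2}$.

This reasoning assumes that the exact ground state develops a classical field and keeps it out to the edge of the atom. Existing derivations of the Gross–Pitaevskii functional [6] determine the total energy to leading order. Here that energy is dominated by a core which may be strongly correlated, and the halo contributes a vanishing fraction of it. Reference [4] also left open what happens at the boundary between finite and unlimited binding.

We prove the law, together with Eq. (1), whenever binding is unlimited. We work one length scale at a time and never need the energy of the core. This strategy resembles Solovej's treatment of the outer part of Hartree–Fock atoms [7].

Section II states the result. Section III gives a priori bounds, and Section IV computes the cost of adding or removing a boson. Section V derives the classical field equation. Sections VI and VII show that a halo persists once formed, and that it must form. Section VIII completes the proof, and Section IX returns to the pipette.

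## II. Formulation of the problem

On symmetric functions of $x_1,\dots,x_N\in\mathbb R^2$ consider

$$H_N=\sum_i\big[-\Delta_i+U(x_i)\big]+\sum_{i<k}v(x_i-x_k).$$

Both potentials vanish for $|x|>1$. The well obeys $|U|\le U_0$ and need not be radial. The interaction $v\ge0$ is radial, is bounded below by a positive constant near the origin, and is bounded apart from a possible hard core.

Put $E_N=\inf\operatorname{spec}H_N$ and $E_0=0$, so that $S_N\ge0$. We say that $N$ bosons are bound if $S_N>0$. There is then a normalized ground state $\Psi_N\ge0$, whose one-body density matrix, of trace $N$, we call $\gamma_N$.

**Theorem.** *There is an integer $N_*$, depending only on $v$ and $U_0$, such that $S_N>0$ and $N>N_*$ imply $S_{N+1}>0$. Thus either no $N>N_*$ is bound, or all large $N$ are bound. In the second case the following hold as $N\to\infty$.*

*(i) With $E_\infty=\lim E_N$,*

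$$S_N=e^{-(4+o(1))\sqrt N},\qquad E_N-E_\infty=e^{-(4+o(1))\sqrt N}.$$

*(ii) For $0<s\le1$, the mean number of particles within radius $e^{2s\sqrt N}$ is $(s^2+o(1))N$. If $\ln R/\sqrt N$ stays in a compact subset of $(0,2)$, then*

$$\frac{R^2}{\ln R}\,\gamma_N(Rx,Ry)\longrightarrow\frac1{4\pi|x||y|}$$

*in trace norm on every compact subset of $\Omega=\mathbb R^2\setminus\{0\}$.*

*(iii) $S_N-S_{N+1}\le CN^{-1/2}S_{N+1}$.*

*For every $v$, the second case occurs if $U\le0$ is nonzero and $\|U\|_\infty$ is sufficiently small.*

All wave functions below are real. With $N$ fixed, we write

$$q(\Theta,\Xi)=\langle\Theta,(H_n-E_N)\Xi\rangle,\qquad q(\Theta)=q(\Theta,\Theta)$$

for $n$-particle functions. This form is nonnegative for $n\le N$.

The annihilation operator is $(a_x\Theta)(Y)=\sqrt n\,\Theta(x,Y)$. For a set $A$, $n_A$ counts the particles in $A$, and $T_A(\Theta)=\int_A\|\nabla_xa_x\Theta\|^2dx$ is their kinetic energy. Annuli are centered at the origin.

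"At scale $R$" means that lengths are measured in units of $R$ and energies in units of $R^{-2}$. We always put $L=\ln R$. Constants $c,C$ may depend on $v$, $U_0$ and on fixed annuli and test functions, but never on $N$ or $R$.

## III. Bounds valid at every scale

### A. Local exclusion and localization

Let $W_i=\sum_{k\ne i}v(x_i-x_k)$. For a square $Q$ of side $s\ge1$,

$$\sum_i\int 1_Q(x_i)\big(|\nabla_i\Theta|^2+W_i\Theta^2\big)\ge\frac{c\,\langle\Theta,n_Q(n_Q-1)\Theta\rangle}{s^2\ln(2+s)}. \tag{2}$$

This is a local exclusion bound of the kind used in Ref. [8]. To prove it, fix which $n\ge2$ particles lie in $Q$.

If $n\ge Cs^2$, divide $Q$ into squares so small that $v\ge c$ for every pair in the same square. Then $\sum W_i\ge cn^2/s^2$.

Otherwise divide $Q$ into $\lfloor\sqrt{n/2}\rfloor^2$ equal squares $Q'$, whose side is $s'\ge c$. At least $n/2$ particles share their square with another particle $y$. For each of them use

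$$\int_{Q'}\big(|\nabla\phi|^2+v(x-y)\phi^2\big)dx\ge\frac{c}{s'^2\ln(2+s')}\int_{Q'}\phi^2 .$$

This follows from the Poincaré inequality, because the mean of $\phi$ over the part of $Q'$ within a fixed distance of $y$ differs from its mean over $Q'$ by at most $C\sqrt{\ln(2+s')}\,\|\nabla\phi\|_2$. Summing proves (2).

Applied to a square covering the well, (2) gives $E_\infty>-\infty$. In particular $S_N\to0$.

Next let $\xi^2+\eta^2=1$. For each set $I$ of particle labels put $F_I=\prod_{i\in I}\xi_i\prod_{i\notin I}\eta_i$, where $\xi_i=\xi(x_i)$ and $\eta_i=\eta(x_i)$. We apply the IMS localization formula [9] and bound the energy of the particles in $I$ below by $E_{|I|}$. Since $1-\xi_i^2\xi_k^2\ge(\eta_i^2+\eta_k^2)/2$,

$$\begin{aligned}q(\Theta)\ge{}&\sum_I(E_{|I|}-E_N)\|F_I\Theta\|^2+\sum_i\int|\nabla_i(\eta_i\Theta)|^2\\&+\sum_i\int\Big[\eta_i^2\big(U(x_i)+\tfrac12W_i\big)-|\nabla\xi_i|^2-|\nabla\eta_i|^2\Big]\Theta^2 .\end{aligned} \tag{3}$$

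We use (3) in two ways, always with $n\le N$.

First take $\xi=1$ for $|x|\le R$ and $\xi=0$ for $|x|\ge2R$. Then

$$\sum_I(E_{|I|}-E_N)\|F_I\Theta\|^2\le q(\Theta)+CR^{-2}\langle\Theta,n_{\{R<|x|<2R\}}\Theta\rangle. \tag{4}$$

Letting $R\to\infty$ shows that $H_N$ has no essential spectrum below $E_{N-1}$. Hence $\Psi_N$ exists when $S_N>0$.

Second, take $\eta=\frac12\min\{1,(1+|x|)/R\}^2$ with $R\ge e$. The last two sums in (3) are at least

$$\sum_i\int\eta_i^2\Big[\tfrac12|\nabla_i\Theta|^2+\tfrac12W_i\Theta^2-C(1+|x_i|)^{-2}\Theta^2\Big].$$

Tile the plane with squares whose sides $s_Q$ are comparable to $1+|x|$. On each square $\eta$ is comparable to a constant $\eta_Q$. Keep half of the kinetic energy, apply (2) to the rest, and complete the square in $n_Q$. The resulting negative term is at most $C\sum_Q\eta_Q^2s_Q^{-2}\ln(2+s_Q)\le CL/R^2$. Thus at scale $R$, for every fixed annulus $A$,

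$$T_A(\Theta)+L^{-1}\|n_A\Theta\|^2\le C\big[q(\Theta)+L\|\Theta\|^2\big]. \tag{5}$$

For $R=e$ the same argument allows $A$ to be a disk.

### B. Pointwise bounds

Call a normalized symmetric $\Psi\ge0$ a *$\lambda$-ground state at scale $R$* if, in the units of that scale,

$$(H_N-E_N)\Psi=\mathcal W\Psi$$

for a function $\mathcal W$ with $|\mathcal W|\le\lambda\le1$. Such a state obeys

$$q(F\Psi)=\int\big(|\nabla F|^2+\mathcal WF^2\big)\Psi^2 . \tag{6}$$

Take $F=(1+\sum_i\xi_i^2)^k$ with $\xi\in C_c^\infty(\Omega)$, so that $|\nabla F|\le C_kF$. Inserting $F\Psi$ into (5) and inducting on $k$ gives

$$\langle n_A^k\rangle\le C_kL^k . \tag{7}$$

Put $\rho_k=\|a_{x_1}\cdots a_{x_k}\Psi\|^2$ and $\tau_k=\|\nabla a_{x_1}\cdots a_{x_k}\Psi\|^2$, with the gradient acting on $x_1,\dots,x_k$. Test the Schrödinger equation against $\Psi$ times a nonnegative function of these variables, and use $H_{N-k}\ge E_{N-1}$. Outside the well this gives the Hoffmann-Ostenhof inequality [10]

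$$\tfrac12\Delta\rho_k\ge\tau_k+(S_N-\lambda)\rho_k .$$

The mean-value inequality and integration against a cutoff then yield

$$\sup_{A^k}\rho_k+\int_{A^k}\tau_k\le C_k\langle n_{A'}^k\rangle, \tag{8}$$

where $A'$ is any larger annulus.

For $\Psi_N$ with small $S_N$, integrate the $k=1$ inequality against a smooth step at radius $S_N^{-1/2}$. In the original units, (7) gives

$$\big\langle n_{\{|x|>2e^{L_N}\}}\big\rangle\le CL_N,\qquad L_N:=\tfrac12\ln(1/S_N). \tag{9}$$

## IV. Adding and removing one boson

We work at a large scale $R$ with a $\lambda$-ground state $\Psi$. Write $\Phi_x=a_x\Psi$ and $\Phi(f)=\int f(x)\Phi_x\,dx$. Assume that for some $m>0$ and $\theta\le1$,

$$\sup_{A^k}\rho_k+\int_{A^k}\tau_k\le m(\theta L)^{k-1},\qquad 1\le k\le5. \tag{10}$$

By (7) and (8) this always holds with $m=CL$ and $\theta=1$. Smaller values will be needed in Section VII.

### A. Correlated operators

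Let $\varphi\ge0$ be the radial solution of $-2\Delta\varphi+v\varphi=0$ that equals $\ln(r/a_s)$ for $r\ge1$ in the original units. Here $a_s$ is the scattering length. Since $r\varphi'$ is nondecreasing, $0\le\varphi'\le1/r$.

Fix a smooth nonincreasing $\zeta$ with $\zeta(s)=\ln(1/s)$ for $s\le\frac12$ and $\zeta(s)=0$ for $s\ge1$. For fixed $0<\epsilon<1$ put $\ell=\ln(\epsilon R/a_s)$, so that $\ell/L\to1$. Define

$$j(x)=\begin{cases}\varphi(R|x|)/\ell,&|x|\le\epsilon/2,\\ 1-\zeta(|x|/\epsilon)/\ell,&|x|\ge\epsilon/2.\end{cases}$$

Outside any hard core, with $v$ rescaled,

$$-2\Delta j+vj=w:=\frac{4\pi}{\ell}\sigma_\epsilon ,\qquad \sigma_\epsilon(x)=\epsilon^{-2}\sigma(x/\epsilon).$$

The function $\sigma$ is smooth, is supported in $\frac12\le|x|\le1$, and has integral one. With $p(x)=1_{\{|x|<\epsilon\}}/(L|x|)$ we have

$$|\nabla j|\le Cp,\qquad0\le1-j\le C\epsilon p,\qquad|w|\le Cp/\epsilon,\qquad\|p\|_1=2\pi\epsilon/L. \tag{11}$$

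Take a smooth $f$ whose support, enlarged by $\epsilon$, lies in $A$. Define

$$J_x(Y)=\prod_ij(x-y_i),\qquad K_x=f(x)J_x,\qquad B=\int K_xa_x\,dx .$$

The operator $B^*$ creates a particle together with its short-range correlations. Since $0\le j\le1$, we have $\|B\Psi\|^2\le Cm$ and $\|B^*\Psi\|^2\le C(1+m)$. For $f\ge0$, moreover,

$$\|B^*\Psi\|^2\le\|f\|_2^2+\|B\Psi\|^2. \tag{12}$$

Integration by parts gives the commutator identity

$$q(B^*\Theta,\Xi)-q(\Theta,B\Xi)=\int\langle a_x\Xi,D_x\Theta\rangle\,dx,\qquad D_x=\mathcal C_x-2\nabla_YK_x\cdot\nabla_Y, \tag{13}$$

where

$$\mathcal C_x=-J_x\Delta f-2\nabla f\cdot\nabla_xJ_x+f\sum_iw_iJ_x^{(i)}-f\sum_{i\ne k}\nabla j_i\cdot\nabla j_k\,J_x^{(ik)} .$$

A subscript $i$ here means evaluation at $x-y_i$, and superscripts indicate omitted factors. Indeed, the left side of (13) equals

$$\int\Big[\nabla K\cdot\nabla(\Theta\,a_x\Xi)+\sum_iv_iK\Theta\,a_x\Xi-2(a_x\Xi)\nabla_YK\cdot\nabla_Y\Theta\Big]dx\,dY,$$

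with $\nabla=(\nabla_x,\nabla_Y)$. A hard core produces no boundary term, because $\Xi$ vanishes there.

### B. Removal

Let $g_x=\sum_iw(x-y_i)$ and $\mathcal R(f)=\int f(x)g_x\Phi_x\,dx$.

**Lemma 1.** *For large $R$, with constants independent of $\epsilon$,*

$$\|B\Psi-\Phi(f)\|\le C\epsilon\sqrt{\theta m},\qquad\|\mathcal R(f)\|\le C\sqrt{\theta m}. \tag{14}$$

*For every $(N-1)$-particle $\Theta$,*

$$\big|q(\Theta,B\Psi)-\langle\Theta,\Phi(\Delta f)-\mathcal R(f)\rangle\big|\le C(\epsilon\sqrt\theta+\lambda)\sqrt m\,\Big(\|\Theta\|+\sqrt{T_A(\Theta)/L}\Big). \tag{15}$$

*Proof.* Put $P_x^{(1)}=\sum_ip_i$ and $P_x^{(2)}=\sum_{i\ne k}p_ip_k$. We first show that

$$\Big\|\int_{\operatorname{supp}f}P_x^{(k)}\Phi_x\,dx\Big\|^2\le C\epsilon^2\theta m,\qquad k=1,2. \tag{16}$$

Expand the square and group the terms by the number $s$ of particle labels common to the two factors. By Cauchy–Schwarz, such a group is at most

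$$C\,\sup\rho_{2k-s+1}\,\|p\|_1^{2k-2s}\iint(p*p)(x-x')^s\,dx\,dx' .$$

For $s\ge1$ we have $\int(p*p)^s\le C\epsilon^2L^{-2s}$. Every group, including $s=0$, is therefore at most $Cm(\theta L)^{2k-s}\epsilon^2L^{-2k}$. This proves (16).

By (11), $1-J_x\le C\epsilon P_x^{(1)}$ and $|g_x|\le CP_x^{(1)}/\epsilon$, which gives (14). Also by (11),

$$|\mathcal C_x+\Delta f-fg_x|\le C\big(P_x^{(1)}+P_x^{(2)}\big)1_{\operatorname{supp}f}(x).$$

Now set $\Xi=\Psi$ in (13). The error just displayed is controlled by (16). The gradient term is at most

$$C\|p\|_1\sqrt{\sup\rho_2\;T_A(\Theta)}\le C\epsilon\sqrt{\theta m\,T_A(\Theta)/L}.$$

Finally, $|q(B^*\Theta,\Psi)|=|\langle\Theta,B\mathcal W\Psi\rangle|\le C\lambda\sqrt m\,\|\Theta\|$. ∎

### C. Addition and removal combined

Let $\tilde B$ be a second such operator, built from $\tilde f$ and $\tilde\epsilon\in[\epsilon/3,\epsilon]$. Put

$$\Gamma(B,\tilde B)=q(B^*\Psi,\tilde B^*\Psi)+q(B\Psi,\tilde B\Psi).$$

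**Lemma 2.** *For large $R$,*

$$\Big|\Gamma(B,\tilde B)-\int\nabla f\cdot\nabla\tilde f\Big|\le C_\epsilon\Big[\frac mL+\lambda(1+m)\Big].$$

*Proof.* Use (13) with $(\Theta,\Xi)=(\Psi,\tilde B^*\Psi)$ and with $(\Theta,\Xi)=(\tilde B\Psi,\Psi)$. Up to terms containing $\mathcal W$, which are $O(\lambda(1+m))$,

$$\Gamma=\int\big[\langle a_x\tilde B^*\Psi,D_x\Psi\rangle-\langle\Phi_x,D_x\tilde B\Psi\rangle\big]dx .$$

Separating the direct and exchange parts of $a_x\tilde B^*\Psi$ turns this into

$$\int\langle\tilde K_x\Psi,D_x\Psi\rangle\,dx+\iint\langle\Phi_x,X_{xx'}\Phi_{x'}\rangle\,dx\,dx', \tag{17}$$

where, with $j,\tilde j,w$ evaluated at $x-x'$,

$$\begin{aligned}X_{xx'}={}&(j\tilde j-1)\tilde K_{x'}D_x+2\nabla_YK_x\cdot\nabla_Y\tilde K_{x'}\\&+\tilde j\tilde K_{x'}\big(K_xw-2\nabla j\cdot\nabla_xK_x+2K_x\nabla j\cdot\nabla_{x'}\big).\end{aligned}$$

The direct term equals $-\int\tilde f\Delta f+O(m/L)$. This is because $\langle\Psi,P_x^{(k)}\Psi\rangle\le Cm/L$, while its gradient part is at most $C\|p\|_1\sqrt{m\,T_A(\Psi)}\le Cm/L$.

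The exchange terms are of four kinds, each $O(m/L)$ by (10):

- The term $\nabla_YK\cdot\nabla_Y\tilde K$ contributes at most $C\|p\|_1^2\sup\rho_2$.
- The other terms with no derivative of $\Phi$ contain a factor bounded by $C_\epsilon p(x-x')$. It multiplies $\langle\Phi_x,(1+P^{(1)}_x+P^{(2)}_x)\Phi_{x'}\rangle\le Cm$.
- The term with $\nabla_{x'}\Phi_{x'}$ contributes at most $C\|p\|_1m$.
- The term with $\nabla_Y\Phi_{x'}$ contributes at most $C\|p*p\|_2\,(\sup\rho_2\int\tau_2)^{1/2}$, and $\|p*p\|_2\le CL^{-2}$. ∎

Since $H_{N+1}\ge E_{N+1}$, we always have

$$q(B\Psi)\le\Gamma(B,B)+S_{N+1}\|B^*\Psi\|^2. \tag{18}$$

Thus, if adding a particle gains little energy, removing one from a smooth orbital costs little.

## V. The classical field

At scale $R$ let $\nu=L^{-1}\sum_i\delta_{x_i}$. We regard $\nu$ as a random Radon measure on $\Omega$, with the positions distributed according to $\Psi^2$.

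**Lemma 3.** *Consider a sequence of $\lambda$-ground states with $R\to\infty$, $\lambda\to0$ and, in the original units, $R^2S_{N+1}\to0$. Both $N$ and $U$ may vary, subject to $|U|\le U_0$. Along a subsequence, $\nu$ converges in law to $\psi^2dx$, where the random function $\psi\ge0$ almost surely solves*

$$\Delta\psi=4\pi\psi^3\quad\text{on }\Omega .$$

*Moreover $L^{-1}\langle\Phi(\tilde f),\Phi(f)\rangle\to\mathbb E\big[\int\tilde f\psi\int f\psi\big]$. The function $u=\sqrt{4\pi}\,|x|\psi$ satisfies $u\le1$. If $u\ge u_1>0$ on the unit circle, then*

$$u(x)\ge\big(1+u_1^{-1}|x|^{-1/2}\big)^{-1}\qquad(|x|\ge1). \tag{19}$$

*Proof. Step 1: existence of a limit.* By (7) the laws of $\nu$ are tight, and all polynomial observables are uniformly integrable. Pass to a convergent subsequence. The bounds $\rho_k\le C_kL^k$ control every moment of the mollified limit, uniformly in the mollifier. Hence the limit is $\rho\,dx$ with $\mathbb E\int_A\rho^k<\infty$ for all $k$.

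Let $G(\nu)$ be a smooth function of finitely many integrals of test functions against $\nu$, with bounded derivatives and $|G|\le\frac12$. Removing a particle changes $G$ by $O(1/L)$. So for $\xi\in C_c^\infty(\Omega)$,

$$L^{-1}\int\xi^2\langle\Phi_x,G\Phi_x\rangle\,dx\to\mathbb E\Big[G\int\xi^2\rho\Big].$$

By Cauchy–Schwarz, the signed measures $G\mapsto L^{-1}\langle\Phi(\tilde f),G\Phi(f)\rangle$ are dominated by $\|f\|_2\|\tilde f\|_2$ times the positive measures on the left, provided $\xi=1$ on both supports. Take a further subsequence for a countable dense family of test functions, and take Radon–Nikodym derivatives of the limits. This produces a locally bounded operator $\gamma$, a function of the limiting measure, with

$$L^{-1}\langle\Phi(\tilde f),G\Phi(f)\rangle\to\mathbb E\big[G\langle\tilde f,\gamma f\rangle\big]. \tag{20}$$

The operator $\gamma$ is positive semidefinite. It also preserves positivity, because $\Psi\ge0$.

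Let $e_i$ be the Dirichlet eigenfunctions of a square containing $\operatorname{supp}\xi$, and sum (20) over $f=\tilde f=\xi e_i$. The tail of the sum is uniformly small because $T_A(\Psi)\le CL$. Hence $\gamma$ is locally of trace class with density $\rho$.

*Step 2: the equation.* Fix $\epsilon=\tilde\epsilon$. Lemma 2 and (18), with $m=CL$, give $q(B\Psi)=o(L)$ and $q(\tilde B\Psi)=o(L)$.

Take $\Theta=G\tilde B\Psi$. We have $|\nabla G|^2\le Cn_A/L^2$ for a suitable annulus. The IMS formula for the pair $G,\sqrt{1-G^2}$ and the positivity of $q$ therefore give

$$q(\Theta)\le q(\tilde B\Psi)+C=o(L).$$

Also $\|\Theta\|^2\le CL$, so $T_A(\Theta)\le CL^2$ by (5). Cauchy–Schwarz for $q$ gives $q(\Theta,B\Psi)=o(L)$. Lemma 1 now yields

$$\limsup L^{-1}\big|\langle G\Phi(\tilde f),\Phi(\Delta f)-\mathcal R(f)\rangle\big|\le C\epsilon .$$

Here $g_x=(4\pi L/\ell)(\sigma_\epsilon*\nu)(x)$. Approximate $f(x)\sigma_\epsilon(x-y)$ uniformly by finite sums of products. Equation (20) and uniform integrability then give

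$$\big|\mathbb E\big[G\,\langle\tilde f,\gamma(\Delta f-4\pi(\sigma_\epsilon*\rho)f)\rangle\big]\big|\le C\epsilon .$$

Let $\epsilon\to0$. Since $G$ is arbitrary, almost surely

$$\Delta_x\gamma(x,y)=4\pi\rho(x)\gamma(x,y), \tag{21}$$

and likewise in $y$. As $\rho\in L^k_{\rm loc}$ for every $k$, elliptic regularity makes the kernel continuous. Then $\rho(x)=\gamma(x,x)$, and iteration makes both smooth.

*Step 3: rank one.* Equation (21) and positive semidefiniteness imply $\Delta\rho\ge8\pi\rho^2$. The Keller–Osserman estimate [11] states that a solution of this inequality on a disk of radius $r$ is at most $C/r^2$ at the center. Hence $\rho\le C/|x|^2$. Each $\gamma(\cdot,y)$ is thus a nonnegative solution of $\Delta h=4\pi\rho h$ that vanishes at infinity.

Any two nonzero solutions $h_1,h_2$ of this kind are proportional. By Harnack's inequality they are positive, and $h_1/h_2$ varies by at most a fixed factor on each circle about the origin. The maximum principle extends this bound to the exterior of the circle, and hence to all of $\Omega$. The nonnegative solution $h_1-h_2\inf(h_1/h_2)$ would violate the same bound unless it vanished.

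Therefore $\gamma(x,y)=\psi(x)\psi(y)$ with $\psi=\sqrt\rho$, and $\Delta\psi=4\pi\psi^3$.

*Step 4: comparison.* In the variables $s=\ln|x|$ and the polar angle $\vartheta$, the bounded function $u$ obeys

$$u_{ss}-2u_s+u_{\vartheta\vartheta}+u-u^3=0 .$$

At a maximum of $u-\eta\sqrt{1+s^2}$ we have $u^3-u\le3\eta$. Letting $\eta\to0$ gives $u\le1$.

For $\underline u=(1+u_1^{-1}e^{-s/2})^{-1}$, the left side of the equation equals $\underline u(1-\underline u)(\frac14+\frac12\underline u)\ge0$. So $\underline u/(\sqrt{4\pi}|x|)$ is a subsolution of $\Delta\psi=4\pi\psi^3$. It lies below $\psi$ on the unit circle and vanishes at infinity. The maximum principle proves (19). ∎

## VI. Persistence of the halo

Lemma 3 has errors that merely tend to zero. To follow the halo through many scales we need summable errors.

Return to the original units. Fix a smooth $\chi$, supported in $[-1,1]$, with $\sum_{k\in\mathbb Z}\chi(s-k)^2=1$. For integers $t\ge1$ define

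$$z_t=\frac2t\sum_i\chi(\ln|x_i|-t)^2 .$$

The profile (1) corresponds to $z_t\simeq1$.

**Lemma 4.** *For each $0<\delta<\frac14$ there are an integer $h$ and constants $\lambda,c,t_0>0$ with the following property. If $S_N>0$, $t\ge t_0$ and $e^{2t}S_{N+1}\le\lambda$, then in the state $\Psi_N$, with probability at least $1-e^{-c\sqrt t}$:*

*(a) $z_t\le1+\delta$;*

*(b) if $z_t\ge\delta$, then $z_{t+k}\ge1-\delta$ for $h\le k<2h$.*

*Proof.* Work at scale $R=e^t$ and set

$$b=\max\Big\{z_t-1,\ \min\big[z_t,\max_{h\le k<2h}(1-z_{t+k})\big]\Big\}.$$

Both (a) and (b) hold when $b<\delta$.

In the limit of Lemma 3, $z_{t+k}$ becomes $\int\chi(s-k)^2\,\overline{u^2}\,ds\le1$, where the bar denotes the angular mean. If this integral exceeds $\delta/4$ for $k=0$, Harnack's inequality gives $u\ge c\sqrt\delta$ on the unit circle. By (19) we can therefore fix $h$ so that $b\le\delta/4$ almost surely in every such limit.

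Let $Q$ be the indicator of $\{b\ge\delta/2\}$. We claim that there are $\lambda$ and $t_0$ for which, under the hypotheses of the lemma,

$$H_N-E_N\ge\lambda\,(Q-\tfrac12). \tag{22}$$

Suppose that (22) fails. Then $H_N-E_N-\lambda Q'$ has spectrum below $-\lambda/2$, where $Q'$ is $Q$ restricted to a sufficiently large ball in $\mathbb R^{2N}$. This perturbation is relatively compact, so the bottom of the spectrum is an eigenvalue in $[-\lambda,-\lambda/2)$. Its nonnegative eigenfunction is a $\lambda$-ground state with $\langle Q\rangle>\frac12$. A sequence of failures with $\lambda\to0$ and $t\to\infty$ would contradict the preceding paragraph. This proves (22).

We finish with an exponential weight in the manner of Agmon. Put

$$F=\exp\big(c_1\sqrt t\,\min\{1,(2b/\delta-1)_+\}\big)-1 .$$

It vanishes unless $Q=1$. Where $\delta/2<b<\delta$, the function $b$ equals one of $z_t-1$, $z_t$, $1-z_{t+k}$, and the variable $z$ in question is at most 2. Since $|\nabla z|^2\le Cz/t$, we get $|\nabla F|^2\le Cc_1^2(F+1)^2$ almost everywhere.

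For small $c_1$, Eqs. (6) and (22) give

$$\frac\lambda2\|F\Psi_N\|^2\le q(F\Psi_N)\le\frac\lambda8\|(F+1)\Psi_N\|^2 .$$

Hence $\|F\Psi_N\|\le1$, and the probability that $b\ge\delta$ is at most $(e^{c_1\sqrt t}-1)^{-2}$. ∎

If (b) holds at every integer scale from $t$ to $t'$, induction gives

$$z_t\ge\delta\quad\Longrightarrow\quad z_s\ge1-\delta\ \text{ for all integers }s\in[t+h,\,t']. \tag{23}$$

## VII. Formation of the halo

The solution $\psi=0$ has not yet been excluded. An atom might hold many particles while placing too few at each scale to form a classical field. The next lemma rules this out.

Call the integer scale $t$ *sparse* if the event $z_t\ge\delta_0$ has probability at most $t^{-10}$ in $\Psi_N$.

**Lemma 5.** *There is $\delta_0\in(0,\frac14)$ such that the following holds for all sufficiently large $t_1$. Suppose that $S_N>0$, that $e^{2t_2}S_{N+1}\le1$, and that all integer scales in $[t_1,t_2]$ are sparse. Then*

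$$\big\langle n_{\{|x|<e^{t_2/2}\}}\big\rangle\le Ct_1^2 .$$

The proof uses an orbital that is constant across the whole range of scales. In two dimensions its gradient energy is bounded. We will see that the energy of removing a particle from it is proportional to the number of particles in that range.

*Proof.* By (7) we may assume $t_2\ge2t_1+10$. Put $\alpha=t_1+4$ and let $\alpha+1\le\beta\le t_2-4$. For real $t\in[\alpha,t_2-4]$ define

$$A_t=\{|\ln|x|-t|\le2\},\qquad m_t=C\big(t^{-2}+\langle n_{\{|\ln|x|-t|\le3\}}\rangle\big)\le Ct .$$

Outside an event of probability $Ct^{-10}$, the particle number appearing in $m_t$ is at most $C\delta_0t$. On that event use (7) and Cauchy–Schwarz. Equation (8) then shows that (10) holds at scale $e^t$ on $A_t$, with $m=m_t$ and $\theta=C\delta_0$. Set

$$\mathcal M=\int_\alpha^\beta m_t\,dt,\qquad\mathcal G=\int_\alpha^\beta e^{t-\beta}m_t\,dt,\qquad\mathcal E=1+m_\alpha+m_\beta+\mathcal G .$$

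Let $k\ge0$ be smooth, of integral one, and supported in $[-\mu,\mu]$ with $\mu\le\frac1{10}$. Put

$$f_t(x)=k(\ln|x|-t),\qquad F_s=\int_s^\infty f_t\,dt .$$

Let $B_t$ be the operator of Section IV, written in the original units, for the function $f_t$ and correlation range $e^t/100$. Put $\mathbf B=\int_\alpha^\beta B_t\,dt$ and $\Psi=\Psi_N$.

*Step 1: upper bound.* The quantity $\Gamma$ is unchanged by rescaling. For $|s-t|\le1$, Lemma 2 applies to $\Gamma(B_t,B_s)$. For $|s-t|>1$, every term of (17) vanishes because the supports are too far apart. Furthermore $\int|\nabla(F_\alpha-F_\beta)|^2\le C_\mu$ and $\|B_t^*\Psi\|\le C_\mu e^t\sqrt{1+m_t}$. Equation (18) for $\mathbf B$ gives

$$q(\mathbf B\Psi)\le C_\mu(\mathcal M/t_1+\mathcal E). \tag{24}$$

*Step 2: matrix elements between scales.* We show that for $s\le t$,

$$\big|q(B_s\Psi,B_t\Psi)-\langle\Phi(f_s),\Phi(\Delta f_t)\rangle\big|\le C_\mu\sqrt\theta\,e^{(s-t)/2}(m_s+m_t). \tag{25}$$

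Write $T_t=T_{A_t}$. In the original units, Lemma 1 implies

$$\big|q(\Theta,B_t\Psi)-\langle\Theta,\Phi(\Delta f_t)\rangle\big|\le C_\mu\sqrt{\theta m_t}\,\Big(e^{-t}\|\Theta\|+\sqrt{T_t(\Theta)/t}\Big). \tag{26}$$

We also have

$$\|B_s\Psi\|\le C_\mu e^s\sqrt{m_s},\qquad\|B_s\Psi-\Phi(f_s)\|\le C_\mu e^s\sqrt{\theta m_s},\qquad\|\Phi(\Delta f_t)\|\le C_\mu e^{-t}\sqrt{m_t}.$$

So (25) follows once we know that

$$T_t(B_s\Psi)\le C_\mu\,t\,e^{s-t}(m_s+m_t). \tag{27}$$

Equations (26) and (5), at $t=s$ and with $\Theta=B_s\Psi$, give $q(B_s\Psi)\le C_\mu m_s$. Then (5) proves (27) for $t-s\le4$.

For $t-s>4$, the correlation factor in $B_s$ does not involve particles in $A_t$. Let $\hat n=\sum_i\xi(x_i)^2$, where $\xi$ is a smooth cutoff equal to one on $\operatorname{supp}f_s$ and supported in $|\ln|x|-s|\le1$. Two applications of Cauchy–Schwarz give

$$T_t(B_s\Psi)\le C_\mu e^{2s}\sqrt{T_t(\Psi)\,T_t(\hat n\Psi)} .$$

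Here $T_t(\Psi)\le e^{-2t}m_t$ by (10). By (5), (6) and (10),

$$T_t(\hat n\Psi)\le C\big(e^{-2s}m_s+te^{-2t}\,s\,m_s\big)\le Ct^2e^{-2s}m_s .$$

This proves (27).

*Step 3: lower bound.* Integrate (25) over $\alpha\le s\le t\le\beta$ and use $\int_s^\beta f_t\,dt=F_s-F_\beta$. The term containing $F_\beta$ is at most $C_\mu\mathcal E$. Thus

$$q(\mathbf B\Psi)\ge2\int_\alpha^\beta\langle\Phi(f_s),\Phi(\Delta F_s)\rangle\,ds-C_\mu\sqrt\theta\,\mathcal M-C_\mu\mathcal E . \tag{28}$$

Let $\omega(t)$ be $\sqrt{2\pi}\,e^t$ times the angular mean of $\Phi_x$ over $|x|=e^t$, and put

$$\omega_\pm(s)=\int k(y)e^{\pm y}\omega(s+y)\,dy .$$

Since $\Delta F_s=|x|^{-2}k'(\ln|x|-s)$,

$$\Phi(f_s)=\sqrt{2\pi}\,e^s\omega_+,\qquad\Phi(\Delta F_s)=\sqrt{2\pi}\,e^{-s}(\omega_--\omega_-').$$

The integrand in (28) is therefore

$$2\pi\Big[\|\omega_-\|^2-\tfrac12\big(\|\omega_-\|^2\big)'+\langle\omega_+-\omega_-,\,\omega_--\omega_-'\rangle\Big].$$

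By (10), $\int_{\alpha-1}^{\beta+1}(\|\omega\|^2+\|\omega'\|^2)\le C\mathcal M$. Hence the norms of $\omega_\pm-\omega$ in $L^2(\alpha,\beta)$ are at most $C\mu\sqrt{\mathcal M}$, and that of $\omega_-'$ is at most $C\sqrt{\mathcal M}$. These constants do not depend on $\mu$. The first term on the right of (28) is thus at least

$$4\pi\int_\alpha^\beta\|\omega\|^2-C\mu\mathcal M-C\mathcal E .$$

A nonnegative function on a circle satisfies $\overline{\phi^2}\le\eta\,\overline{\phi_\vartheta^2}+C_\eta\bar\phi^{\,2}$ for every $\eta>0$. Apply this to $\Phi_x(Y)\ge0$, and integrate over $Y$ and the radius. We obtain

$$c\mathcal M-C\mathcal E\le\int_{e^\alpha<|x|<e^\beta}\rho_1\le C\eta\mathcal M+C_\eta\int_\alpha^\beta\|\omega\|^2 .$$

Fixing a small $\eta$, we conclude that

$$q(\mathbf B\Psi)\ge\big(c-C\mu-C_\mu\sqrt\theta\big)\mathcal M-C_\mu\mathcal E . \tag{29}$$

*Step 4: conclusion.* Choose first $\mu$ small, then $\delta_0$ small, and then $t_1$ large. Equations (24) and (29) give $\mathcal M\le C\mathcal E$.

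The function $\mathcal Z(\beta)=2\mathcal M-\mathcal G$ lies between $\mathcal M$ and $2\mathcal M$, and $\mathcal Z'=m_\beta+\mathcal G$. Hence $\mathcal Z\le C(\alpha+\mathcal Z')$. In other words, $(\mathcal Z-C\alpha)e^{-\beta/C}$ is nondecreasing. Since $\mathcal Z(t_2-4)\le Ct_2^2$,

$$\mathcal Z(t_2/2)\le C\alpha+Ct_2^2e^{-ct_2}\le Ct_1 .$$

By (7), the disk $|x|<e^\alpha$ contains at most $Ct_1^2$ particles on average. ∎

## VIII. The binding law

For $\delta\le\delta_0$, choose $t_1=t_1(\delta)$ so large that Lemmas 4 and 5 apply and

$$\sum_{s\ge t}e^{-c\sqrt s}<t^{-10}\qquad\text{for all }t\ge t_1 .$$

Suppose that a scale $t\ge t_1$ is not sparse. By Lemma 4 and (23), with positive probability $z_s\ge1-\delta$ for all integers $s\ge t+h$ with $e^{2s}S_{N+1}\le\lambda$. Every configuration contains exactly $N$ particles, so positive probability suffices to give

$$N\ge(1-\delta)\sum_{s\ge t+h,\ e^{2s}S_{N+1}\le\lambda}\frac s2 . \tag{30}$$

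### A. The alternative

Suppose that $S_N>0$ and $S_{N+1}=0$, and take $\delta=\delta_0$. The sum in (30) would be infinite, so every scale $t\ge t_1$ is sparse. Lemma 5 with $t_2\to\infty$ gives $N\le Ct_1^2$. This defines $N_*$, which depends only on $v$ and $U_0$.

In Subsections B–D we assume that all large $N$ are bound. Then $E_M>E_\infty$ for every $M$.

### B. Separation energy

Fix $\delta\le\delta_0$, and let $M$ be an integer exceeding the bound $Ct_1^2$ of Lemma 5.

Suppose that $N$ is large and all scales in a fixed interval $[t_1,t_2]$ are sparse. Apply (4) to $\Psi_N$ with $2R=e^{t_2/2}$. Under the weights $\|F_I\Psi_N\|^2$ the mean of $|I|$ is at most $M$, so the sets with $|I|\le2M$ carry at least half the weight. Together with (7) this gives

$$E_{2M}-E_N\le Ct_2e^{-t_2}.$$

Fix $t_2$ so that the right side is less than $\frac12(E_{2M}-E_\infty)$. The inequality then fails for large $N$, so some scale in $[t_1,t_2]$ is not sparse. Equation (30) yields

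$$N\ge\tfrac14(1-\delta)L_{N+1}^2-C_{\delta,U}(1+L_{N+1}).$$

Since $\delta$ is arbitrary, $\limsup L_N^2/4N\le1$.

For the opposite inequality, (7) and (9) give

$$N=\sum_{1\le t\le L_N}\frac t2\langle z_t\rangle+O(L_N),\qquad\langle z_t^2\rangle\le C. \tag{31}$$

By Lemma 4(a) and Cauchy–Schwarz,

$$\langle(z_t-1)_+\rangle\le2\delta\qquad\text{for }C_\delta\le t\le L_{N+1}-C_\delta . \tag{32}$$

If $S_{N+1}\le S_N$, these relations imply $N\le(\frac14+o(1))L_N^2$.

For general $N$, choose $N'\ge N$ at which $S_{N'}$ is largest. This is possible because $S_n\to0$. Then $S_{N'+1}\le S_{N'}$ and $L_{N'}\le L_N$, so

$$N\le N'\le\big(\tfrac14+o(1)\big)L_N^2 .$$

We have proved that $L_N\sim2\sqrt N$, which is the first formula in (i). The second follows from $E_N-E_\infty=\sum_{n>N}S_n$.

### C. Density and condensation

Both $L_N$ and $L_{N+1}$ are asymptotic to $2\sqrt N$. So (31) and (32) force

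$$\sum_{t\le2\sqrt N}t\,|\langle z_t\rangle-1|=o(N).$$

This gives the particle count in (ii).

Now let $L=\ln R$ be as in (ii). There is an integer $t\in[L/3,L/2]$ with $\langle z_t\rangle\to1$. By (32), $z_t\to1$ in probability. Lemma 4 and (23) then give $z_{\lfloor L\rfloor+k}\to1$ in probability for every fixed integer $k$.

Since $R^2S_{N+1}\to0$, Lemma 3 applies at scale $R$. Pass to a subsequence on which $L-\lfloor L\rfloor$ also converges. The limit has $u\le1$, while the weighted mean of $u^2$ equals one on every shell. Hence $u\equiv1$ almost surely.

The rescaled density matrices therefore converge weakly to $(4\pi|x||y|)^{-1}$, and their local traces converge as well. For positive operators this implies convergence in trace norm, which proves (ii).

### D. Charging energy

Take $\delta=\frac18$ in Lemma 4, and let $t$ be the largest integer with $e^{2t}S_{N+1}\le\lambda$. Then $t\sim2\sqrt N$. By Subsection C and (23), $z_t\ge\frac78$ with probability tending to one.

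Work at scale $e^t$, where $S_{N+1}$ lies between $\lambda e^{-2}$ and $\lambda$. Choose $f\ge0$ equal to one on the annulus $|\ln|x||\le1$. On this annulus, nonnegative functions obey

$$\int\phi^2\le\eta\int|\nabla\phi|^2+C_\eta\Big(\int\phi\Big)^2 .$$

Apply this to $\Phi_x(Y)$. The annulus contains at least $cL$ particles on average, with kinetic energy at most $CL$. Hence $\|\Phi(f)\|^2\ge cL$. For small $\epsilon$, (14) gives $\|B\Psi_N\|^2\ge cL$.

Since $q(B\Psi_N)\ge S_N\|B\Psi_N\|^2$, Eqs. (12) and (18) and Lemma 2 yield

$$(S_N-S_{N+1})\|B\Psi_N\|^2\le\Gamma(B,B)+S_{N+1}\|f\|_2^2\le C .$$

This proves (iii).

### E. Weak wells

Finally we check that the second case occurs, as anticipated in Refs. [1,4]. Take $N_*$ for $U_0=1$, and let $U\le0$ be nonzero and small.

In two dimensions such a well has a normalized one-particle ground state $\phi>0$ with energy $-\kappa^2$, where $0<\kappa^2\le\|U\|_\infty$ [12]. We have $\phi=G_\kappa*(|U|\phi)$, with $G_\kappa(x)=K_0(\kappa|x|)/2\pi$. Therefore

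$$\|\phi\|_4\le C\kappa^{-1/2}\|U\phi\|_1,\qquad1=\|\phi\|_2\ge c\kappa^{-1}\|U\phi\|_1 .$$

In the state $\phi^{\otimes n}$, the probability density of $x_i-x_k$ is thus at most $\|\phi\|_4^4\le C\kappa^2$.

Multiply $\phi^{\otimes n}$ by one factor for each pair. The factor vanishes for $r=|x_i-x_k|\le1$, equals $\ln r/\ln\kappa^{-1/2}$ for $1\le r\le\kappa^{-1/2}$, and equals one beyond. The interaction energy then vanishes, and the squared norm is at least $1-C_n\kappa$. By the identity (6) for the noninteracting Hamiltonian, the extra kinetic energy is at most $C_n\kappa^2/|\ln\kappa|$.

For sufficiently small $\kappa$ and all $n\le N_*+1$, it follows that

$$E_n\le-(n-\tfrac12)\kappa^2<-(n-1)\kappa^2\le E_{n-1}.$$

By Subsection A, every particle number is bound. This completes the proof of the theorem. ∎

## IX. Consequences for the pipette

Loading a pipette one atom at a time requires the charging energy $E_{N+1}-2E_N+E_{N-1}=S_N-S_{N+1}$ to exceed the temperature [1]. For any planar well with unlimited binding, the theorem bounds this energy by $CN^{-1/2}S_{N+1}$, with $S_{N+1}=e^{-(4+o(1))\sqrt N}$. Tuning the laser power or the scattering length cannot change this asymptotic exponent. The order $N^{-1/2}$ in (iii) cannot be improved either, since $\sum_{n\le N}\ln(S_n/S_{n+1})\sim4\sqrt N$ when summed over large bound $n$.

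The theorem also limits what can happen between finite and unlimited binding. No well in our class, however finely tuned, binds infinitely many bosons with a different asymptotic law.

We have not obtained a rate for the $o(1)$ terms, and they are not claimed to be uniform in $U$ or $v$. The result therefore does not conflict with the roughly exponential decrease of $S_N$ found for up to five particles in Ref. [4]. Nor have we proved that the charging energy is positive for every $N$.
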